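\documentclass[11pt]{amsart}

\usepackage{mathpazo}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\hyp}{\mathcal{H}^{hyp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

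\begin{document}

\title{Counting minimal single-cylinder square-tiled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeffreys showed that each non-hyperelliptic component of each stratum of Abelian differentials contains a square-tiled surface with one horizontal cylinder, one vertical cylinder, and as few squares as the Euler characteristic allows. We determine the number of these surfaces up to a factor $1+O(1/g)$ that is uniform over all such components in genus $g$, and we count the smallest examples in the hyperelliptic components exactly. We prove a corresponding formula for all strata of quadratic differentials with at most $g^{1/2-\delta}$ simple poles, which extends Jeffreys' theorem to these strata in large genus. As an application, the number of mapping class group orbits of ordered minimally intersecting filling pairs in genus $g$ is asymptotic to $2^{2g-3}(2g-2)!/(2g-1)^{2}$.
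\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $g\geq 2$. For positive integers $k_1,\ldots,k_s$ with sum $2g-2$, the stratum $\calH(k_1,\ldots,k_s)$ parametrises Abelian differentials in genus $g$ whose zeros have these orders. Kontsevich and Zorich \cite{KZ} proved that its connected components are told apart by hyperellipticity and, when every $k_i$ is even, by spin parity. Only two components in each genus are hyperelliptic, namely $\hyp(2g-2)$ and $\hyp(g-1,g-1)$.

\subsection*{Square-tiled surfaces}
A \emph{square-tiled surface} in a stratum is one that is assembled from unit squares, glued side to side by translations. It is a \emph{1,1-square-tiled surface} if it has just one horizontal cylinder and just one vertical cylinder. Any square-tiled surface in $\calH(k_1,\ldots,k_s)$ has at least $2g+s-2$ squares. Jeffreys \cite[Theorem 1.1]{J1} constructed a 1,1-square-tiled surface attaining this bound in every non-hyperelliptic component. He also showed that the least possible numbers of squares for a 1,1-square-tiled surface in the two hyperelliptic components are $4g-4$ and $4g-2$.

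That construction gives one surface per component, and Aougab, Friedman-Brown, Jeffreys and Ma \cite{AFJM} ask how many there are. Previous work concerns $\calH(2g-2)$. There, Aougab, Menasco and Nieland \cite{AMN} built about $(g-2)!$ examples, and for large $g$ each spin component was shown in \cite{AFJM} to contain at least $(g-5)!$. An upper bound of roughly $(g-1)(2g-2)!$ follows from work of Chang; see \cite[Section 1.2]{AFJM}. The asymptotic counts of Delecroix, Goujard, Zograf and Zorich \cite{DGZZ1,DGZZ2} concern the opposite regime, in which the stratum is fixed and the number of squares grows.

Our main result answers the question in all components at once. For a partition $\mu$ with $m_i$ parts equal to $i$, write $z(\mu)=\prod_i i^{m_i}m_i!$. Surfaces are counted up to isomorphism, and their zeros are not labelled.

\begin{theorem}\label{main}
Let $\mathscr{C}$ be a connected component of a stratum $\calH(k_1,\ldots,k_s)$ in genus $g\geq 2$. Put $n=2g+s-2$ and $z=z(k_1+1,\ldots,k_s+1)$.
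\begin{enumerate}
\item If $\mathscr{C}$ is not hyperelliptic, then the number of 1,1-square-tiled surfaces in $\mathscr{C}$ with $n$ squares is
\[
\kappa\,\frac{(n-1)!}{n\,z}\left(1+O\!\left(\frac1g\right)\right),
\]
where $\kappa=1$ if every $k_i$ is even and $\kappa=2$ otherwise. The implied constant is absolute.
\item There is exactly one 1,1-square-tiled surface with $4g-4$ squares in $\hyp(2g-2)$, and there are exactly two with $4g-2$ squares in $\hyp(g-1,g-1)$. Neither component contains one with fewer squares.
\end{enumerate}
\end{theorem}

For example, each spin component of $\calH(2g-2)$ contains $(1+O(1/g))(2g-2)!/(2g-1)^2$ of these surfaces. Together with the existence statement of \cite{J1}, part (1) gives the count up to an absolute constant factor in every genus.

\subsection*{Quadratic differentials}
Let $\calQ(k_1,\ldots,k_s)$, where $k_i\in\{-1,1,2,\ldots\}$ and $\sum k_i=4g-4$, be the stratum of quadratic differentials with singularities of these orders that are not squares of Abelian differentials. Square-tiled surfaces are defined here by also allowing half-turns in the gluings. They are called pillowcase covers in \cite{J3}, and they again have at least $2g+s-2$ squares. The problem of extending the theorem of \cite{J1} to these strata is raised in that paper. Jeffreys has since solved it for certain components, including the hyperelliptic ones \cite{J2,J3}. For $g\geq5$ each stratum has exactly one non-hyperelliptic component \cite{La}, and we prove the following.

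\begin{theorem}\label{quad}
Fix $0<\delta<1/2$. Let $\calQ(k_1,\ldots,k_s)$ be a stratum in genus $g\geq5$ with $p\leq g^{1/2-\delta}$ simple poles. Put $n=2g+s-2$ and $z=z(k_1+2,\ldots,k_s+2)$. Then the number of 1,1-square-tiled surfaces with $n$ squares in its non-hyperelliptic component is
\[
\frac{2^{n-1}(n-1)!}{n\,z}\left(1+O\!\left(\frac{(p+1)^2}{g}\right)\right),
\]
where the implied constant depends only on $\delta$. In particular, once $g$ is large in terms of $\delta$, the least number of squares of a 1,1-square-tiled surface in this component is $2g+s-2$.
\end{theorem}

This covers every stratum of holomorphic quadratic differentials of large genus. We do not make the constants explicit, and we do not treat strata with about $\sqrt g$ or more poles. The extension of \cite{J1} to all quadratic strata is therefore not completed here.

\subsection*{Filling pairs}
Two simple closed curves that fill a closed surface of genus $g\geq3$ must meet at least $2g-1$ times. Pairs attaining this bound are called \emph{minimally intersecting}. Aougab and Huang \cite{AH} showed that the number of their mapping class group orbits is at least exponential in $g$ and at most $2^{2g-2}(4g-5)(2g-3)!$, and the lower bound was raised to about $(g-2)!$ in \cite{AMN}. Recently, Mondal \cite{Mo} found the asymptotics of a related count, in which the curves may be non-simple and arbitrary in number. We obtain the asymptotics for pairs.

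\begin{theorem}\label{pairs}
The number of mapping class group orbits of ordered minimally intersecting filling pairs on the closed oriented surface of genus $g$ is
\[
\frac{2^{2g-3}(2g-2)!}{(2g-1)^2}\left(1+O\!\left(\frac1g\right)\right).
\]
The number of these orbits for which the algebraic intersection number is $\pm(2g-1)$ is
\[
\frac{(2g-2)!}{(2g-1)^2}\left(1+O\!\left(\frac1g\right)\right).
\]
For unordered pairs, both main terms are halved.
\end{theorem}

\subsection*{Sketch of the proofs}
For Theorem~\ref{main} we must find the probability that the commutator of two random $n$-cycles lies in a given conjugacy class. The short cycles of such commutators are studied in \cite{KM}, and the number of cycles when one of the two permutations is uniform is studied in \cite{Du}. We need much finer information, since the class may have probability as small as $n^{-n/2+o(n)}$.

We use Fourier inversion on the symmetric group, as Gamburd \cite{Ga} and Chmutov and Pittel \cite{CP} did for random surfaces. The obstacle, pointed out in \cite[Section 3.1]{J1}, is that the usual character formulas do not apply when both cylinder conditions are imposed. We get around it by a positivity argument. Expanding one condition in hook characters gives terms that are non-negative functions of the other permutation, so the second condition can be dropped at a small cost. The same argument applies to the double cover of the symmetric group, which detects spin parity. The link between this cover and parity goes back to Serre \cite{Se} and to Eskin, Okounkov and Pandharipande \cite{EOP}, and we prove the form of it that we need.

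Quadratic differentials lead to a product of three involutions, where this positivity is not available. Instead we write each cylinder condition as an inner product and apply a Cauchy--Schwarz inequality that gains the square root of the degree of the representation. Gains of this kind are familiar from Gowers' work on quasirandom groups \cite{Go}.

\subsection*{Plan of the paper}
Section~\ref{s:perm} turns the counting problems into problems about random permutations, and Section~\ref{s:char} collects the facts about characters that we use. Theorems~\ref{main}, \ref{quad} and \ref{pairs} are proved in Sections~\ref{s:ab}, \ref{s:quad} and \ref{s:pairs}, respectively. The letter $C$ denotes a constant that may change from line to line. It may depend on parameters that have been declared fixed, as may implied constants.

\section{Square-tiled surfaces and permutations}\label{s:perm}

\subsection{Connected components}
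We use the following parts of the classification. For $g\geq4$, a stratum $\calH(k_1,\ldots,k_s)$ has two non-hyperelliptic components, one of each spin parity, if all the $k_i$ are even. Otherwise it has exactly one \cite[Theorem 1]{KZ}. For $g\geq5$, a quadratic stratum has exactly one non-hyperelliptic component, and any other component consists of pull-backs of differentials on the sphere by double covers \cite[Theorem 1.1]{La}.

On a translation surface whose zeros have even order, there is a quadratic form $\Phi$ on the first homology with $\Z/2$ coefficients such that $\Phi(x+y)=\Phi(x)+\Phi(y)+x\cdot y$ and $\Phi(\gamma)=\ind(\gamma)+1$ for each smooth simple closed curve $\gamma$ missing the zeros. Here $\ind(\gamma)$ is the turning number. The spin parity $\varphi\in\Z/2$ is the Arf invariant of $\Phi$ \cite{Jo,KZ}, so that
\begin{equation}\label{gauss}
\sum_{x}(-1)^{\Phi(x)}=2^g(-1)^{\varphi}.
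\end{equation}

\subsection{Abelian differentials}
A tiling of a genus $g$ surface by $n$ squares has $n+2-2g$ vertices. Thus $n=2g+s-2$ exactly when every vertex is a singularity, and in that case every cylinder is a single row or column of squares.

In a translation surface, let $h(i)$ and $v(i)$ be the squares to the right of and above square $i$. Isomorphism classes of surfaces correspond to transitive pairs $(h,v)$ in $S_n$ up to simultaneous conjugation. A zero of order $k$ gives a cycle of length $k+1$ in $[h,v]=hvh^{-1}v^{-1}$. Let $n=2g+s-2$, and let $c\in S_n$ have cycle type $(k_1+1,\ldots,k_s+1)$, which is an even type. Summing over the 1,1-square-tiled surfaces with $n$ squares in $\calH(k_1,\ldots,k_s)$, we get
\begin{equation}\label{countH}
\sum_X\frac1{|\Aut X|}=\frac{(n-1)!}{n\,z}\cdot n!\,\Prob([h,v]=c),
\end{equation}
where $h$ and $v$ are independent uniformly random $n$-cycles and $z$ is as in Theorem~\ref{main}.

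\subsection{Quadratic differentials}\label{ss:match}
Each square now has two \emph{frames}, that is, two identifications with $[0,1]^2$ that respect the differential. They differ by a half-turn. We define three fixed-point-free involutions of the $2n$ framed squares.
\begin{itemize}
\item The involution $\iota$ changes the frame.
\item The involution $a$ crosses the right side, and frames the new square so that the side just crossed is again on the right.
\item The involution $b$ does the same with the top side.
\end{itemize}
Isomorphism classes of surfaces, with squares of Abelian differentials included, correspond to transitive triples $(a,\iota,b)$ up to simultaneous conjugation. Rows of squares are orbits of $\langle a,\iota\rangle$, and columns are orbits of $\langle b,\iota\rangle$. The product $b\iota a$ turns the top right corner of a framed square through the angle $\pi$ about its vertex. So a singularity of order $k$ gives a cycle of length $k+2$ in $b\iota a$, and in its inverse $a\iota b$.

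Let $\calM$ be the set of fixed-point-free involutions in $S_{2n}$, which we also view as perfect matchings. The union of $a,a'\in\calM$ is a disjoint union of alternating loops. A loop has \emph{length} $i$ if it has $i$ edges from each matching. The lengths form a partition $\nu(a,a')$ of $n$, and $aa'$ has cycle type $\nu\cup\nu$. We write $\ell$ for the number of loops and $\ell_i$ for the number of length $i$, and we call the pair \emph{connected} if $\ell=1$.

Given $a$, there are $2^nn!/(2^{\ell}z(\nu))$ matchings $a'$ of type $\nu$ \cite[VII.2]{Mac}. Hence, for a uniformly random pair,
\begin{equation}\label{ewens}
\Prob(\nu)\leq\frac{2n}{2^{\ell}z(\nu)},\qquad \theta_n:=\Prob(\ell=1)=\frac{2^{n-1}(n-1)!}{(2n-1)!!}\geq\frac1{2n}.
\end{equation}

Let $n=2g+s-2$, and let $c\in S_{2n}$ have cycle type $(k_1+2,\ldots,k_s+2)$. Its sign is $(-1)^s=(-1)^n$, which is also the sign of $a\iota b$. Summing over the 1,1-square-tiled surfaces with $n$ squares and singularities of orders $k_1,\ldots,k_s$, we get
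\begin{equation}\label{countQ}
\sum_X\frac1{|\Aut X|}=\frac{2^{n-2}(n-1)!}{n\,z}\cdot(2n)!\,\Prob(a\iota b=c).
\end{equation}
Here $(a,\iota,b)$ is uniformly random among the triples in which $(a,\iota)$ and $(b,\iota)$ are connected, and $z$ is as in Theorem~\ref{quad}.

\subsection{Symmetric surfaces}
Call a square-tiled surface \emph{symmetric} if its tiling is preserved by a non-trivial orientation-preserving isometry. The isometry need not preserve the horizontal direction.

\begin{lemma}\label{sym}
There are at most $C^nn^{g+1}$ symmetric square-tiled surfaces of genus $g$ with $n$ squares.
\end{lemma}

\begin{proof}
We first recall why there are at most $C^EE^{2g'}$ cellularly embedded graphs with $E$ edges in genus $g'$. Choose a spanning tree, and then a spanning tree of the dual graph that does not cross it. Exactly $2g'$ edges belong to neither tree. There are at most $C^E$ choices for the first tree together with the positions of the $4g'$ leftover half-edges around it, and at most $(2E)^{2g'}$ ways to pair these half-edges. The resulting graph has one face. The remaining edges are non-crossing chords of this face, for which there are at most $C^E$ choices.

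A symmetric surface has a symmetry of prime order $r$, and this acts freely on the $12n$ edges of the barycentric subdivision. The quotient has $12n/r$ edges, and its genus satisfies $2g'\leq g+1$ by the Riemann--Hurwitz formula. The tiling is recovered from the quotient graph, the types of its vertices, and an element of $\Z/r$ on each edge describing the covering. It carries at most four compatible differentials. Since $r\leq 12n$ and $r^{12n/r}\leq C^n$, the bound follows.
\end{proof}

In Theorems~\ref{main} and~\ref{quad} we have $n\leq 8g$ and $z\leq 4^ns!\leq4^nn^s$. The main terms are therefore at least $C^{-n}n^{2g-4}$, and the bound of Lemma~\ref{sym} is $O(1/g)$ times either of them. So we may ignore symmetric surfaces, and also the weights in \eqref{countH} and \eqref{countQ}.

\section{Characters of the symmetric group}\label{s:char}

For a partition $\lambda$ of $N$, let $\chi_\lambda$ be the corresponding irreducible character of $S_N$ and let $d_\lambda$ be its degree. The \emph{level} of $\lambda$ is $N-\max(\lambda_1,\lambda_1')$, where $\lambda'$ is the conjugate partition. We write $m_i(\sigma)$ for the number of $i$-cycles of $\sigma$, and $\cyc(\sigma)$ for its total number of cycles.

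If the law of a random permutation $Y$ is invariant under conjugation, then
\begin{equation}\label{fourier}
N!\,\Prob(Y=c)=\sum_{\lambda}\chi_\lambda(c)\,\E\chi_\lambda(Y).
\end{equation}
When $Y$ always has the same sign as $c$, the partitions $\lambda$ and $\lambda'$ contribute equally, and the two partitions of level zero together contribute $2$.

\subsection{Known results}
For $\sigma\in S_N$, define $e_1,e_2,\ldots$ by $N^{e_1+\cdots+e_i}=\max(1,\sum_{j\leq i}jm_j(\sigma))$, and put $E(\sigma)=\sum_ie_i/i$.

\begin{theorem}[Larsen--Shalev {\cite[Theorem 1.1]{LS}}]\label{LS}
For each $\varepsilon>0$ and all sufficiently large $N$, every $\sigma\in S_N$ and every $\lambda$ satisfy $|\chi_\lambda(\sigma)|\leq d_\lambda^{E(\sigma)+\varepsilon}$.
\end{theorem}

We will use two cases. If $\sigma$ has at most $N^{1-\delta}$ fixed points, then $E(\sigma)\leq1-\delta/2$. If all its cycles have length at least $3$, then $E(\sigma)\leq1/3$.

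\begin{theorem}[Liebeck--Shalev \cite{LiS}, Gamburd {\cite[Proposition 4.2]{Ga}}]\label{zeta}
For fixed $t>0$ and $K\geq1$, the sum of $d_\lambda^{-t}$ over the partitions of $N$ of level at least $K$ is $O(N^{-Kt})$.
\end{theorem}

Suppose that $\lambda=(N-k,\bar\lambda)$, where $\bar\lambda$ is a partition of $k$. Expanding the Jacobi--Trudi determinant along its first row gives
\begin{equation}\label{JT}
\chi_\lambda(\sigma)=\sum_{\sigma A=A,\ |A|\leq k}(-1)^{k-|A|}\chi_{\bar\lambda/(1^{k-|A|})}(\sigma|_A).
\end{equation}
So $\chi_\lambda$ is a polynomial in $m_1,\ldots,m_k$ that does not depend on $N$. It has degree at most $k$ when $m_i$ is given weight $i$. Also, the irreducible constituents of $(\R^N)^{\otimes k}$ are exactly those with $\lambda_1\geq N-k$, apart from the trivial case $N=1$. See \cite[I.7]{Mac} for these facts.

Finally, we need two facts about cycle counts \cite{ABT}. For fixed $t\geq1$,
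\begin{equation}\label{tcyc}
\sum_{\nu\vdash n}\frac{t^{\ell(\nu)}}{z(\nu)}=\frac{t(t+1)\cdots(t+n-1)}{n!}=O(n^{t-1}),
\end{equation}
where $\ell(\nu)$ is the number of parts. For fixed $k$, the counts $m_1,\ldots,m_k$ of a uniformly random permutation converge in distribution, with all joint moments, to independent Poisson variables with means $1/i$. The same holds for the counts $\ell_1,\ldots,\ell_k$ of a uniformly random pair of matchings, with means $1/(2i)$, since $\nu(a,a')$ has the Ewens distribution with parameter $1/2$.

\subsection{Two estimates}

\begin{lemma}\label{deg}
If $\lambda$ has level $k$, then $d_\lambda\geq2^{k/2}$. If moreover $\lambda_1=N-k\geq k$, then $\binom{N-k}{k}\leq d_\lambda\leq N^k$.
\end{lemma}

\begin{proof}
Filling the antidiagonals of $\lambda$ one after another, each in any order, gives a standard tableau. So $d_\lambda\geq2^{N-D}$, where $D$ is the number of antidiagonals. We have $D=i+j-1$ for some box $(i,j)$, and by transposing we may assume that $i\leq j$. Then $N-j\geq(i-1)j\geq2(i-1)$, so $N-D\geq(N-j)/2\geq k/2$.

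For the second lower bound, place $1,\ldots,k$ in the first row and choose any $k$ of the other numbers to go below it. For the upper bound, note that a tableau is determined by its entries below the first row.
\end{proof}

The next lemma is needed only to allow poles in Theorem~\ref{quad}.

\begin{lemma}\label{poles}
Fix $0<\delta<1/2$, and let $N$ be large. If $c\in S_N$ has no $2$-cycles and has $p\leq N^{1/2-\delta}$ fixed points, then $|\chi_\lambda(c)|\leq d_\lambda^{1/2-\delta/7}$ for all $\lambda$.
\end{lemma}

\begin{proof}
We may assume that $\lambda_1=N-k$, where $k\geq1$ is the level. Suppose first that $k\geq N^{1/2-\delta/2}$. By the branching rule, $\chi_\lambda(c)$ is a sum of at most $N^p$ values of irreducible characters of $S_{N-p}$, each of degree at most $d_\lambda$, at a permutation whose cycles have length at least $3$. Lemma~\ref{deg} gives $N^p=d_\lambda^{o(1)}$. So $|\chi_\lambda(c)|\leq d_\lambda^{1/3+o(1)}$ by Theorem~\ref{LS}.

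Now suppose that $k<N^{1/2-\delta/2}$, and use \eqref{JT}. By Pieri's rule, each skew character there is a sum of at most $2^k$ irreducible characters. Each of these is at most $\sqrt{z(\pi)}$ in absolute value on the cycle type $\pi$. If $\pi$ has $r_i$ parts equal to $i$, then the sets $A$ on which $c$ has type $\pi$ contribute at most
\[
2^k\sqrt{z(\pi)}\prod_i\binom{m_i(c)}{r_i}\leq C^k\prod_i\frac{m_i(c)^{r_i}}{\sqrt{r_i!}}\leq C^k\Big(\frac p{\sqrt k}\Big)^{r_1}\Big(\frac N{\sqrt k}\Big)^{r_3}N^{r_4+r_5+\cdots}.
\]
In the last step we used $k^r/r!\leq e^k$ for $r=r_1$ and $r=r_3$. Put $y=(N/k)^{1/2}N^{-\delta/6}$. Then $p/\sqrt k\leq y$, $N/\sqrt k\leq y^3$ and $N\leq y^4$. There are at most $2^{k+1}$ types $\pi$, so $|\chi_\lambda(c)|\leq C^ky^k$. Since $(N/2k)^k\leq d_\lambda\leq N^k$, this is at most $C^kN^{-\delta k/6}d_\lambda^{1/2}\leq d_\lambda^{1/2-\delta/7}$.
\end{proof}

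\section{Strata of Abelian differentials}\label{s:ab}

We first treat the hyperelliptic components by hand. We then count the surfaces in a whole stratum, and finally divide them according to parity.

\subsection{Hyperelliptic components}
The following argument also gives a new proof of the lower bounds in \cite{J1}.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $X$ be a 1,1-square-tiled surface with the least possible number $n$ of squares in a hyperelliptic component. Each cylinder is a single row or column, since otherwise we could compress it and use fewer squares. So $h$ and $v$ are $n$-cycles, and we label the squares by $\Z/n$ so that $h(i)=i+1$. There are $m=2g+s-2$ horizontal saddle connections, and they divide the row into $m$ intervals of squares, one below each saddle connection.

The hyperelliptic involution $\tau$ preserves the tiling and acts on the horizontal cylinder by a half-turn. It therefore permutes the squares by a reflection $R$ of $\Z/n$. Two of its $2g+2$ fixed points lie on the core curve. The zero is fixed if $s=1$, and the zeros are exchanged if $s=2$. This leaves $m$ fixed points in the interiors of the saddle connections, so $\tau$ reverses every saddle connection.

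Let $J$ be the involution of $\Z/n$ that reverses each of the $m$ intervals. Then $\tau$ sends the top of square $i$ to the top of square $J(i)$, which must also be the bottom of square $R(i)$. Hence $v=RJ$.

This product is an $n$-cycle exactly when the graph formed by the transpositions of $R$ and $J$ is a path. In that case $R$ and $J$ have two fixed points between them. Each interval of odd length contains a fixed point of $J$, so $n\geq2m-2$. This bound is $4g-4$ for $s=1$ and $4g-2$ for $s=2$. Equality means that two intervals have length $1$, the others have length $2$, and $R$ has no fixed point.

Assume equality, and shift the labels so that $R(i)=-1-i$. This determines the labels up to a shift by $n/2$. If $J$ fixed neither $-1$ nor $0$, then the graph would contain a loop on $\{-1,0\}$ or on $\{-2,-1,0,1\}$. So one fixed point of $J$ lies in $\{-1,0\}$, and likewise the other lies in $\{n/2-1,n/2\}$. They differ by an odd number, and they determine $J$.

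If $s=1$, then $n/2$ is even, and the possibilities are $\{0,n/2-1\}$ and $\{-1,n/2\}$. The shift by $n/2$ exchanges them. If $s=2$, then $n/2$ is odd, and the possibilities are $\{0,n/2\}$ and $\{-1,n/2-1\}$. Each is preserved by the shift, so they give different surfaces.

In every case the graph is the path $0,-1,-2,1,2,-3,\ldots$ or its image under $R$, so $v$ is an $n$-cycle. The surface is a cylinder whose $m$ top intervals are glued to the bottom in reverse order, so it lies in the required hyperelliptic component \cite[Proposition 6]{Z}.
\end{proof}

In particular, no 1,1-square-tiled surface with $2g+s-2$ squares lies in a hyperelliptic component.

\subsection{Commutators of long cycles}
Let $G$ be a finite central extension of $S_n$, possibly $S_n$ itself. The commutator of lifts of two permutations does not depend on the lifts. So, for an irreducible character $\chi$ of $G$, we may define
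\[
T(\chi)=\E\,\chi([h,v]),
\]
where $h$ and $v$ are independent uniformly random $n$-cycles.

\begin{lemma}\label{positive}
Let $\chi$ be an irreducible character of $G$ of degree $d$.
\begin{enumerate}
\item For fixed $\varepsilon>0$, we have $|T(\chi)|\leq Cn^Cd^{-1+\varepsilon}$.
\item If $G=S_n$ and $\chi$ has fixed level $k$, then $T(\chi)=O(1/d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be a unitary representation on $V$ with character $\chi$. For $0\leq j<n$, let $\eta_j$ be the character of the hook $(n-j,1^j)$, which is the $j$th exterior power of the standard representation. For $h\in S_n$, set
\[
F_j(h)=\E_x\,\eta_j(x)\chi([x,h])=\E_x\,\eta_j(x)\big\langle\rho(x)\rho(h)\rho(x)^{-1},\rho(h)\big\rangle,
\]
where $x$ is uniform in $S_n$ and we use the Hilbert--Schmidt inner product.

Conjugation makes $\End V$ a representation of $S_n$. Averaging this action against $\eta_j$ gives $1/\eta_j(1)$ times the orthogonal projection onto an isotypic component. Therefore $F_j$ is a \emph{non-negative} class function. By Schur's lemma, its mean over $S_n$ is
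\begin{equation}\label{mean}
\E_hF_j(h)=\frac1d\,\E_x\,\eta_j(x)|\chi(x)|^2.
\end{equation}
The function $\sum_j(-1)^j\eta_j$ equals $n$ on $n$-cycles and vanishes elsewhere. So, for any $n$-cycle $h_0$,
\begin{equation}\label{alt}
T(\chi)=\sum_j(-1)^jF_j(h_0).
\end{equation}

The $n$-cycles make up a proportion $1/n$ of $S_n$, so positivity gives $F_j(h_0)\leq n\,\E_hF_j(h)$. Also $\sum_j\eta_j(x)=\frac12\det(1+x)\leq2^{\cyc(x)}$, where $x$ is viewed as a permutation matrix. Hence
\[
|T(\chi)|\leq\frac nd\,\E_x\,2^{\cyc(x)}|\chi(x)|^2.
\]
The permutations with $\cyc(x)\leq\varepsilon\log_2d$ contribute at most $d^\varepsilon$ to this expectation, because $\E_x|\chi(x)|^2=1$. The others satisfy $|\chi(x)|^2\leq d^2\leq2^{2\cyc(x)/\varepsilon}$, and so they contribute at most $Cn^C$ by \eqref{tcyc}. This proves (1).

For (2), commutators are even, so we may take $\chi=\chi_\lambda$ with $\lambda_1=n-k$. Then $\End V\cong V\otimes V$ embeds in $(\R^n)^{\otimes2k}$, after extending scalars. It follows that $F_j=0$ for $j>2k$. Moreover $F_j$ is both a class function and a linear combination of matrix coefficients of $V\otimes V$. By \eqref{JT}, it depends only on $m_1,\ldots,m_{2k}$.

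So, for $n>2k$, the function $F_j$ takes the value $F_j(h_0)$ on every permutation with no cycle of length at most $2k$. The proportion of such permutations is bounded below, and positivity now gives $F_j(h_0)\leq C\,\E_hF_j(h)$. For $j\leq2k$, the function $\eta_j\chi^2$ is a fixed polynomial in $m_1,\ldots,m_{2k}$, so its mean is bounded. Part (2) follows from \eqref{mean} and \eqref{alt}.
\end{proof}

\begin{proposition}\label{comm}
Fix $\delta>0$. If $c\in S_n$ is even and has $f\leq n^{1-\delta}$ fixed points, then
\[
n!\,\Prob([h,v]=c)=2+O\!\left(\frac{f+1}{n}\right).
\]
\end{proposition}

\begin{proof}
We use \eqref{fourier}. By Theorem~\ref{LS} and Lemma~\ref{positive}(1), each term is at most $Cn^Cd_\lambda^{-\delta/4}$ in absolute value. By Theorem~\ref{zeta}, we can fix $K$ so that the terms of level at least $K$ sum to $O(1/n)$.

There are boundedly many terms of level $1\leq k<K$, and $T(\chi_\lambda)=O(n^{-k})$ for each of them by Lemmas~\ref{positive}(2) and~\ref{deg}. If $k=1$, then $|\chi_\lambda(c)|=|f-1|$. If $k\geq2$, then \eqref{JT} gives $\chi_\lambda(c)=O((f+\sqrt n)^k)$. In both cases the term is $O((f+1)/n)$.
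\end{proof}

\subsection{Spin parity}
Consider the real Clifford algebra with anticommuting generators $\xi_1,\ldots,\xi_n$ satisfying $\xi_i^2=1$. It has a basis consisting of the increasing products $\xi_S$, for $S\subseteq\{1,\ldots,n\}$. Let $\tr(x)$ be the coefficient of $1$ in $x$. Then $2^n\tr(x)$ is the trace of left multiplication by $x$.

The elements $(\xi_i-\xi_j)/\sqrt2$ generate a central extension $\widetilde S_n$ of $S_n$ by $\{\pm1\}$, in which a lift $\tilde\sigma$ of $\sigma$ satisfies
\[
\tilde\sigma\xi_i\tilde\sigma^{-1}=\sgn(\sigma)\xi_{\sigma(i)}.
\]
A representation is called \emph{spin} if $-1$ acts as minus the identity.

\begin{lemma}\label{parity}
Let $h$ and $v$ be $n$-cycles defining a surface of genus $g$ whose zeros have even order, and let $\varphi$ be its spin parity. Then $\tr[\tilde h,\tilde v]=-2^{1-g}(-1)^{\varphi}$.
\end{lemma}

\begin{proof}
Take $h=(1,2,\ldots,n)$, and draw the surface as a single row of squares. As in \cite[Appendix C]{Z}, we compute with straight closed curves. Let $\alpha$ be the horizontal core curve. Let $\gamma_i$ be the straight segment from the midpoint of the bottom of square $v(i)$ to the midpoint of the top of square $i$.

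These $n+1$ curves are dual to the edges of a cell decomposition with one face, so they generate the homology. Each has $\Phi=1$. Each $\gamma_i$ meets $\alpha$ once, and $\gamma_i$ meets $\gamma_j$ exactly when $v$ reverses the order of $i$ and $j$. Write $\inv(S)$ for the number of reversed pairs in $S$. For $e\in\{0,1\}$ we then have
\[
\Phi\Big(e\alpha+\sum_{i\in S}\gamma_i\Big)=e+|S|+e|S|+\inv(S).
\]
Each homology class arises from $2^{n+1-2g}$ pairs $(e,S)$. Summing over $e$ and using \eqref{gauss}, we obtain
\begin{equation}\label{invsum}
\sum_{|S|\text{ odd}}(-1)^{\inv(S)}=-2^{n-g}(-1)^\varphi.
\end{equation}

Put $P=\sum_{|S|\text{ odd}}\xi_S$. For $i<n$ and $|S|$ even, the coefficients of $\xi_S$ in $P\xi_i$ and $\xi_{i+1}P$ are $(-1)^{\#\{j\in S:\,j>i\}}$ and $(-1)^{\#\{j\in S:\,j\leq i\}}$, which are equal. Similarly $P\xi_n=\xi_1P$. Thus $P\xi_i=\xi_{h(i)}P$ for all $i$.

Let $x\mapsto x^*$ be the anti-automorphism fixing each $\xi_i$, so that $\xi_S^*=\xi_S^{-1}$. Then $PP^*$ is even and central, so it equals the scalar $\tr(PP^*)=2^{n-1}$. Let $v$ act on the algebra by permuting the generators. Then $v(\xi_S)=(-1)^{\inv(S)}\xi_{v(S)}$, and \eqref{invsum} becomes
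\[
\tr\big(P\,v(P)^{-1}\big)=2^{1-n}\tr\big(P\,v(P)^*\big)=-2^{1-g}(-1)^\varphi.
\]

Finally, let $\zeta=\xi_1\cdots\xi_n$. The element $\tilde h\zeta$ is odd and conjugates each $\xi_i$ to $\xi_{h(i)}$, so $P$ is a scalar multiple of it. We have $v(\zeta)=\sgn(v)\zeta$ and $v(\tilde h)=\sgn(v)^{n-1}\tilde v\tilde h\tilde v^{-1}$. Therefore $P\,v(P)^{-1}=\sgn(v)^n[\tilde h,\tilde v]$, and $\sgn(v)^n=(-1)^{n(n-1)}=1$.
\end{proof}

For the rest of this section, all the $k_i$ are even, $n=2g+s-2$ is large, and $c$ has cycle type $(k_1+1,\ldots,k_s+1)$. By Proposition~\ref{comm}, $c$ is a commutator of two $n$-cycles. So, by Lemma~\ref{parity}, it has a lift $\hat c$ with $\tr\hat c=2^{1-g}$. The lifts $\hat c$ and $-\hat c$ are not conjugate. A surface in the stratum is odd or even according to whether $[\tilde h,\tilde v]$ is conjugate to $\hat c$ or to $-\hat c$.

\begin{lemma}\label{spinbound}
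There is an absolute constant $\eta>0$ such that every irreducible spin character $\chi$ of $\widetilde S_n$, of degree $d$, satisfies $d\geq2^{n/4-2}$ and $|\chi(\hat c)|\leq d^{1-\eta}$.
\end{lemma}

\begin{proof}
Let $\widetilde A_m$ be the preimage of the alternating group in $\widetilde S_m$, and put $u_j=(\xi_{2j-1}-\xi_{2j})/\sqrt2$. The elements $u_1u_j$, for $2\leq j\leq m/2$, lie in $\widetilde A_m$ and anticommute in pairs. Hence every spin representation of $\widetilde A_m$ has dimension at least $2^{m/4-2}$. This proves the first claim.

Next we show that $|\chi(\hat c)|\leq\beta^{n-40}d$ for an absolute constant $\beta<1$. Group the cycles of $c$ into blocks, leaving out fewer than $40$ points. Each block is to be either a single cycle of length at least $40$, or a union of cycles of total length between $40$ and $80$.

Take a block of size $m$, a lift $y\in\widetilde A_m$ of the restriction of $c$ to it, and an irreducible spin character $\psi$ of $\widetilde A_m$. If the block is a single cycle, then the centraliser of $y$ has order at most $2m$. So
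\[
|\psi(y)|/\psi(1)\leq\sqrt{2m}\,2^{2-m/4}\leq2^{-m/10}.
\]
If $m\leq80$, then $y$ does not act as a scalar, because $A_m$ is simple and $\psi(1)>1$. So the ratio is less than $1$ in each of these finitely many cases. Thus the ratio is always at most $\beta^m$, for a suitable $\beta<1$.

The groups $\widetilde A_m$ of the blocks and of the leftover points commute with one another. So $\chi$ restricts to a sum of outer tensor products of their irreducible spin characters, and the bound $\beta^{n-40}d$ follows. This proves the lemma when $d\leq2^{4n}$.

Suppose now that $d>2^{4n}$. The function $R=2^n\tr$ is a real spin character, so $\chi R$ is a character of $S_n$ of degree $2^nd$. If $\chi_\lambda$ occurs in it, then $\chi$ occurs in $\chi_\lambda R$, and so $d_\lambda\geq2^{-n}d$. The cycles of $c$ have length at least $3$, so Theorem~\ref{LS} gives
\[
|\chi_\lambda(c)|\leq d_\lambda^{1/2}\leq d_\lambda\,(2^{-n}d)^{-1/2}.
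\]
Summing over the constituents, we find that $2^{n+1-g}|\chi(\hat c)|\leq2^nd\,(2^{-n}d)^{-1/2}$. As $g-1\leq n/2$, this gives $|\chi(\hat c)|\leq2^nd^{1/2}\leq d^{3/4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(1)}
There are finitely many strata in each genus, so we may assume that $g$ is large. By \eqref{countH}, Proposition~\ref{comm} and Lemma~\ref{sym}, the stratum contains
\[
\frac{(n-1)!}{n\,z}\big(2+O(1/g)\big)
\]
1,1-square-tiled surfaces with $n$ squares. None of them lies in a hyperelliptic component. This finishes the proof if some $k_i$ is odd.

If all the $k_i$ are even, then the weighted number of odd surfaces minus that of even surfaces is $(n-1)!/(nz)$ times
\[
n!\Big(\Prob\big([\tilde h,\tilde v]=\hat c\big)-\Prob\big([\tilde h,\tilde v]=-\hat c\big)\Big)=\sum_{\chi\text{ spin}}\overline{\chi(\hat c)}\,T(\chi).
\]
The equality is Fourier inversion on $\widetilde S_n$, and the sum is over irreducible spin characters. By Lemmas~\ref{positive}(1) and~\ref{spinbound}, each term is at most $Cn^Cd^{-\eta/2}$, where $d\geq2^{n/4-2}$. The number of terms is at most twice the number of partitions of $n$, which is $e^{O(\sqrt n)}$. So the sum is exponentially small in $n$, and each of the two components has the stated number of surfaces. \qed

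\section{Strata of quadratic differentials}\label{s:quad}

In this section $N=2n$. We put $T(\lambda)=\E\,\chi_\lambda(a\iota b)$, where $(a,\iota,b)$ is the random triple of \eqref{countQ}. Let $f(a,a')$ equal $1/\theta_n$ if the pair $(a,a')$ is connected, and $0$ otherwise. Then
\begin{equation}\label{Tf}
T(\lambda)=\E\,f(a,\iota)f(b,\iota)\chi_\lambda(a\iota b),
\end{equation}
where on the right the three matchings are independent and uniform in $\calM$. Until the proof of Lemma~\ref{low}, all random matchings are independent and uniform.

\subsection{A Cauchy--Schwarz inequality}

\begin{lemma}\label{CS}
Let $U$ and $W$ be $S_N$-equivariant maps from $\calM$ to a finite-dimensional real orthogonal representation of $S_N$. Put $K_U(a,a')=\langle U(a),U(a')\rangle$, and define $K_W$ in the same way. Then
\[
\big|\E\,\langle U(a),W(\iota)\rangle\langle U(b),W(\iota)\rangle\chi_\lambda(a\iota b)\big|\leq d_\lambda^{-1/2}\,\E\big[K_U(a,a')\chi_\lambda(aa')\big]\,\E\big[K_W(a,a')^2\chi_\lambda(aa')\big]^{1/2}.
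\]
\end{lemma}

\begin{proof}
Let $\rho$ be a real orthogonal representation with character $\chi_\lambda$. Let $U_i$ and $W_i$ be the coordinates of $U$ and $W$ in an orthonormal basis. The matrices
\[
A_i=\E\,U_i(a)\rho(a),\qquad B_{ij}=\E\,W_i(\iota)W_j(\iota)\rho(\iota)
\]
are symmetric, since matchings are involutions. The expectation on the left is $\sum_{i,j}\Tr(B_{ij}A_jA_i)$. Its square is at most $\sum_{i,j}\|B_{ij}\|^2\cdot\sum_{i,j}\|A_jA_i\|^2$, in the Hilbert--Schmidt norm.

The first factor is $\E[K_W(a,a')^2\chi_\lambda(aa')]$. The second is $\Tr(M^2)$, where
\[
M=\sum_iA_i^2=\E\,K_U(a,a')\rho(aa').
\]
Since $K_U$ is invariant, $M$ commutes with $\rho$. It is therefore a non-negative scalar, and $\Tr(M^2)=(\Tr M)^2/d_\lambda$.
\end{proof}

\subsection{A bound for all characters}
To apply Lemma~\ref{CS}, we express connectedness as an inner product.

\begin{lemma}\label{factor}
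There are equivariant maps $U$ and $W$ such that $\langle U(a),W(a')\rangle$ is $1$ on connected pairs and $0$ on all others, and such that $|K_U|\leq4^\ell$ and $|K_W|\leq4^\ell$.
\end{lemma}

\begin{proof}
Consider the space
\[
\bigoplus_{|S|=n}\ \bigoplus_{j=0}^n\Hom\big(\Lambda^j\R^S,\Lambda^j\R^{S^c}\big),
\]
where $S$ runs over subsets of the $2n$ points. The $(S,j)$ component of $U(a)$ is $\Lambda^j(a|_S)$ if $a(S)=S^c$, and is zero otherwise. We obtain $W(a)$ from $U(a)$ by multiplying this component by $(-1)^{j-1}j/(2n)$.

There are $2^\ell$ sets $S$ with $a(S)=a'(S)=S^c$. On each of them $\sigma=aa'|_S$ has cycle type $\nu(a,a')$, and the $(S,j)$ components of $U(a)$ and $U(a')$ have inner product $\Tr\Lambda^j\sigma$. Now $|\Tr\Lambda^j\sigma|$ is at most the number of $\sigma$-invariant sets of size $j$, and $\sigma$ has $2^\ell$ invariant sets in all. This gives both bounds. Finally,
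\[
\sum_j(-1)^{j-1}j\Tr\Lambda^j\sigma=-\frac{d}{dt}\Big|_{t=1}\prod_i(1-t^{\nu_i}),
\]
which is $n$ if $\ell=1$ and $0$ otherwise. When $\ell=1$ there are exactly two sets $S$, so $\langle U(a),W(a')\rangle=1$.
\end{proof}

\begin{lemma}\label{high}
For fixed $\varepsilon>0$ and all $\lambda$, we have $|T(\lambda)|\leq Cn^Cd_\lambda^{-1/2+\varepsilon}$.
\end{lemma}

\begin{proof}
Write $d=d_\lambda$. By \eqref{ewens}, \eqref{Tf} and Lemmas~\ref{CS} and~\ref{factor},
\[
|T(\lambda)|\leq(2n)^2d^{-1/2}\big(\E\,16^\ell|\chi_\lambda(aa')|\big)^{3/2}.
\]
It is enough to bound the last expectation by $Cn^Cd^{\varepsilon/2}$. We may assume that $\lambda_1=N-k$, where $k$ is the level. Fix a small $x>0$, and put $L=x\log_2d$. If $\ell>L$, then $|\chi_\lambda|\leq d\leq2^{\ell/x}$. So these pairs contribute at most $Cn^C$, by \eqref{ewens} and \eqref{tcyc}.

Suppose that $\ell\leq L$. Split $\nu=\nu(a,a')$ into the partition $\nu^-$ of its parts of size at most $k$ and the partition $\nu^+$ of its other parts. By \eqref{JT}, the value $\chi_\lambda(aa')$ does not change if we merge all cycles longer than $k$ into one. The square of a character value is at most the order of the centraliser, so
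\[
\chi_\lambda(aa')^2\leq N\,z(\nu^-\cup\nu^-)\leq N\,4^{\ell}z(\nu^-)^2.
\]
By \eqref{ewens}, the type $\nu$ therefore contributes at most $N^{3/2}16^L/z(\nu^+)$. For a given $\nu^-$, the sum of $1/z(\nu^+)$ is at most $1$. The number of choices for $\nu^-$ is at most
\[
\binom{\lfloor L\rfloor+k}{k}\leq(1+x)^k(1+1/x)^L.
\]
Since $k\leq2\log_2d$ by Lemma~\ref{deg}, the pairs with $\ell\leq L$ contribute at most $N^{3/2}d^{\,y}$, where
\[
y=4x+2\log_2(1+x)+x\log_2(1+1/x).
\]
This exponent tends to zero with $x$.
\end{proof}

\subsection{Characters of bounded level}
For these characters we must remove the factor $n^C$.

\begin{lemma}\label{low}
If $\lambda$ has fixed level $k$, then $T(\lambda)=O(n^{-\lceil k/2\rceil})$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large and that $\lambda=(N-k,\bar\lambda)$ with $\bar\lambda$ fixed. Let $\calW\subseteq L^2(\calM)$ be spanned by the indicator functions of the events that $a$ contains a given set of at most $k$ edges. Let $\Pi$ be the orthogonal projection onto $\calW$.

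We identify a kernel $\phi$ on $\calM\times\calM$ with the operator $u\mapsto\E_{a'}\phi(\cdot,a')u(a')$. An $S_N$-invariant kernel depends only on $\nu(a,a')$, so it is symmetric. In particular $f_k=\Pi f$ is symmetric. The matrix entries of $\rho_\lambda(a)$ lie in $\calW$, because $\rho_\lambda$ occurs in $(\R^N)^{\otimes k}$. So we may replace $f$ by $f_k$ in \eqref{Tf}.

We claim that any invariant kernel $\phi$ with range in $\calW$ is a polynomial of degree at most $k$ in $\ell_1,\ldots,\ell_k$, with coefficients that may depend on $n$. To see this, fix $\iota$ and contract its edges. Then $a$ becomes a graph on $n$ vertices made of $\ell_i$ cycles of length $i$ for each $i$. Averaging over the centraliser of $\iota$ shows that $\phi(a,\iota)$ is a linear combination of the numbers of subgraphs of given isomorphism types with at most $k$ edges.

There are $\ell_j$ cycles with $j$ edges and $n-\sum_{i\leq j}i\ell_i$ paths with $j$ edges. For a disconnected type, the product of the counts of its components is a positive multiple of its own count, plus a combination of counts of types with fewer components and no more edges. The claim follows by induction on the number of components.

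Let $f_0$ be the value of $f_k$ on connected pairs. As $\Pi$ is a projection, $\E f_k^2=\E ff_k=f_0$. By the claim, $f_k=f_0$ whenever $\ell_1=\cdots=\ell_k=0$, and the probability of this event is bounded below. Hence $f_0^2\leq C\,\E f_k^2=Cf_0$, and so $\E f_k^2\leq C$.

Let $K$ be the kernel of the operator absolute value of $f_k$. It is invariant, its range lies in $\calW$, and $\E K^2=\E f_k^2\leq C$. By the claim, $K$ is a polynomial of degree at most $k$ in $\ell_1,\ldots,\ell_k$. The Gram matrix of the monomials of degree at most $k$ converges to the corresponding matrix for independent Poisson variables, which is positive definite. So the coefficients of $K$ are bounded, and hence so is each of its moments. The same is true of $\chi_\lambda(aa')$, which is a fixed polynomial in $\ell_1,\ldots,\ell_k$.

Let $U(a)\in L^2(\calM)$ be the column indexed by $a$ of the kernel of the operator square root of $K$. Let $W(a)$ be its image under the operator $\sgn(f_k)$. These maps are equivariant, $\langle U(a),W(a')\rangle=f_k(a,a')$, and $K_U=K_W=K$. Lemmas~\ref{CS} and~\ref{deg} now give
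\[
T(\lambda)=O(d_\lambda^{-1/2})=O(n^{-k/2}).
\]

It remains to observe that $T(\lambda)$ is a rational function of $n$ for large $n$. Fix $\iota$, and let $a$ and $b$ be random subject to each forming a connected pair with $\iota$. By \eqref{JT}, $\chi_\lambda(a\iota b)$ is a fixed linear combination of numbers of configurations of bounded size, each of which requires $a$ and $b$ to contain certain edges. The configurations fall into boundedly many orbits under the centraliser of $\iota$, and the size of each orbit is a polynomial in $n$. The probability that $a$ contains $j<n$ given edges is either $0$ or $1/(2^j(n-1)\cdots(n-j))$, and the same holds independently for $b$. This proves rationality. A rational function that is $O(n^{-k/2})$ is $O(n^{-\lceil k/2\rceil})$.
\end{proof}

\subsection{Proof of Theorem~\ref{quad}}
We may assume that $g$ is large. Let $c\in S_N$ have cycle type $(k_1+2,\ldots,k_s+2)$. It has $p$ fixed points and no $2$-cycles. We apply \eqref{fourier} to $a\iota b$.

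By Lemmas~\ref{poles} and~\ref{high}, each term is at most $Cn^Cd_\lambda^{-\delta/14}$ in absolute value. By Theorem~\ref{zeta}, we can fix $k_0$ so that the terms of level at least $k_0$ sum to $O(1/n)$.

Let $\lambda$ have level $1\leq k<k_0$. By \eqref{JT}, $|\chi_\lambda(c)|$ is bounded by a constant times a sum of boundedly many terms $(p+1)^in^j$ with $i+3j\leq k$. The integer $u=\lceil k/2\rceil-j$ satisfies $u\geq1$ and $2u\geq i$. By Lemma~\ref{low}, the contribution of such a term is $O\big((p+1)^{2u}n^{-u}\big)=O\big((p+1)^2/n\big)$. We conclude that
\begin{equation}\label{local}
(2n)!\,\Prob(a\iota b=c)=2+O\!\left(\frac{(p+1)^2}{n}\right).
\end{equation}
With \eqref{countQ} and Lemma~\ref{sym}, this gives the stated formula for the total number of 1,1-square-tiled surfaces with $n$ squares and singularities of orders $k_1,\ldots,k_s$.

Two kinds of surface must be discarded. Those in a hyperelliptic component are symmetric, so they are negligible. Squares of Abelian differentials occur only if every $k_i$ is even. In that case $s\leq n/2$ and $z=2^sz'$, where $z'=z(k_1/2+1,\ldots,k_s/2+1)$. By Theorem~\ref{main}, there are $O((n-1)!/(nz'))$ such surfaces, which is $O(2^{s-n})=O(2^{-n/2})$ times the main term. All the remaining surfaces lie in the unique non-hyperelliptic component. \qed

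\section{Minimally intersecting filling pairs}\label{s:pairs}

We finish with the proof of Theorem~\ref{pairs}. Put $n=2g-1$.

Let $(\alpha,\beta)$ be an ordered filling pair in minimal position with $n$ intersection points. Its complement is a single disc. The dual square complex, with $\alpha$ horizontal, is a 1,1-square-tiled surface carrying a quadratic differential with one zero, of order $4g-4$. Conversely, the core curves of such a surface with $n$ squares fill and bound no bigon, so they form a minimally intersecting pair. Minimal position is unique up to isotopy. Hence mapping class group orbits of ordered pairs correspond to isomorphism classes of these surfaces, with squares of Abelian differentials included.

Here $z=4g-2=2n$. By \eqref{countQ}, \eqref{local} and Lemma~\ref{sym}, the number of orbits is
\[
\frac{2^{n-2}(n-1)!}{n^2}\big(1+O(1/g)\big),
\]
which is the first formula.

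The algebraic intersection number is $\pm n$ exactly when the quadratic differential is the square of some $\omega\in\calH(2g-2)$. By Theorem~\ref{main}, there are $(2+O(1/g))(n-1)!/n^2$ possibilities for $\omega$. The differentials $\omega$ and $-\omega$ give the same pair, and they are isomorphic only if the surface is symmetric. This gives the second formula.

Finally, if $(\alpha,\beta)$ and $(\beta,\alpha)$ lie in the same orbit, then the surface is again symmetric. By Lemma~\ref{sym}, passing to unordered pairs therefore halves both main terms. This completes the proof of Theorem~\ref{pairs}.

\end{document}
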